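\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\eps}{\varepsilon}

\title[An exact form of Youngs' theorem]{An exact form of Youngs' theorem and the circular chromatic numbers of manifolds}
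\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Youngs showed that no quadrangulation of the projective plane has chromatic number three. Enami and Matsushita extended this to CW complexes whose $2$-cells have even length at most $2k$: if some odd closed walk is torsion in homology, then the circular chromatic number is at least $2+2/(k-1)$. We remove the torsion hypothesis and give an exact formula for the circular chromatic number whenever it lies below this bound. We then determine all circular chromatic numbers of such complexes on every closed PL manifold of dimension at least three. In particular, for every $d\ge3$, each integer $t\ge4$ is the chromatic number of a cubical quadrangulation of $\RR P^d$. This answers a question of Kaiser, Lo, Nakamoto, Nozaki and Ozeki.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Youngs' theorem}

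A graph in a closed surface is \emph{even-sided} if each face is a disc with a boundary walk of even length, and it is a \emph{quadrangulation} if all these lengths are four. On the sphere such graphs are bipartite. On other surfaces their chromatic numbers depend on the topology, as the following theorem shows.

\begin{theorem}[Youngs \cite{Youngs}]
A non-bipartite quadrangulation of $\RR P^2$ has chromatic number $4$.
\end{theorem}

The \emph{edge-width} of a graph in a space is the least length of a closed walk that is not null-homotopic there. Hutchinson \cite{Hut} proved that on an orientable surface, even-sided graphs of large edge-width are $3$-colorable. The obstruction on non-orientable surfaces was found by Archdeacon et al.~\cite{AHNNO} and by Mohar and Seymour \cite{MS}.

\subsection{Generalizations and refinements}

The circular chromatic number $\chi_c$ is a real invariant whose ceiling is the chromatic number $\chi$; see Subsection~\ref{sub:graphs}. Throughout the paper, $k\ge2$ is an integer and
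\[ r_k=2+\frac{2}{k-1}=\frac{2k}{k-1}. \]

\begin{theorem}[DeVos et al.~\cite{DGMVZ}]\label{thm:DGMVZ}
Fix a closed surface and $\delta>0$. If an even-sided graph $G$ in this surface has faces of length at most $2k$ and sufficiently large edge-width, then $\chi_c(G)\in[2,2+\delta]\cup[r_k,4]$.
\end{theorem}

In higher dimensions we follow Hachimori, Nakamoto and Ozeki \cite{HNO} and call the $1$-skeleton of a cubical complex a \emph{quadrangulation} of the underlying space. (Kaiser and Stehl\'{\i}k \cite{KS} study a different notion.) It is shown in \cite{HNO} that non-bipartite zonotopal quadrangulations of $\RR P^d$ are $4$-chromatic. For general quadrangulations the following is known.

\begin{theorem}[Kaiser et al.~\cite{KLNNO}]
For $d\ge2$, a non-bipartite quadrangulation of $\RR P^d$ needs at least four colors. Quadrangulations of $\RR P^3$ have unbounded chromatic number.
\end{theorem}

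They ask in \cite[Problem~1.6]{KLNNO} whether the second assertion holds for $\RR P^d$ with $d\ge4$.

Enami and Matsushita found a common source of these lower bounds. By a \emph{$k$-even complex} we mean a connected CW complex $X$ such that $X^1$ is a simple graph with at least one edge, and every $2$-cell is attached along a closed walk of even length at most $2k$.

\begin{theorem}[{Enami and Matsushita \cite{EM}}]\label{thm:EM}
If a $k$-even complex $X$ has an odd closed walk whose class in $H_1(X;\ZZ)$ is torsion, then $\chi_c(X^1)\ge r_k$.
\end{theorem}

Naserasr, Pujol and Wang \cite{NPW} have since derived the bound $r_k$ from a parity condition on systems of even cycles, and have obtained analogues for odd faces and signed graphs. An application of the method of \cite{EM} to Cayley graphs appears in \cite{EM2}.

\subsection{Results}

Theorem~\ref{thm:EM} gives no information when no odd closed walk is torsion. It also leaves open whether a better bound holds on a given space, and which values above the bound occur. We address these three questions.

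Let $X$ be $k$-even, and write $|\gamma|$ for the length of a walk $\gamma$. The cochain with value $1$ on every edge defines the \emph{parity class} $w(X)\in H^1(X;\ZZ_2)$. We call $\alpha\in H^1(X;\ZZ)$ \emph{odd} if it is an integral lift of $w(X)$, that is, if $\alpha(\gamma)\equiv|\gamma|\pmod2$ for all closed walks $\gamma$. Put
\[ \|\alpha\|=\sup_\gamma\frac{|\alpha(\gamma)|}{|\gamma|},\qquad \nu(X)=\inf\{\|\alpha\| : \alpha\text{ is odd}\}, \]
where $\gamma$ runs over the closed walks of positive length, and $\inf\emptyset=\infty$.

\begin{theoremalpha}\label{thm:A}
Let $X$ be a $k$-even complex and let $2\le r<r_k$. Then $X^1$ has a circular $r$-coloring if and only if there is an odd class $\alpha$ with $\|\alpha\|\le1-2/r$. Consequently,
\[ \min\{\chi_c(X^1),\,r_k\}=\frac{2}{1-\min\{\nu(X),\,1/k\}}. \]
\end{theoremalpha}

Thus $\chi_c(X^1)\ge r_k$ if and only if $\nu(X)\ge1/k$, and otherwise $\chi_c(X^1)$ is given exactly. An odd torsion walk forces $\nu(X)=\infty$, so Theorem~\ref{thm:EM} is a special case.

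For a finite complex, the hypothesis of Theorem~\ref{thm:EM} says precisely that $w(X)$ has no integral lift (Lemma~\ref{lem:torsion}). The next theorem shows that on no polyhedron can the bound be raised, or this hypothesis be dropped.

\begin{theoremalpha}\label{thm:B}
Let $K$ be a compact connected polyhedron and let $0\ne w\in H^1(K;\ZZ_2)$. Consider the $k$-even structures $X$ on $K$ with $w(X)=w$. If $w$ has no integral lift, then the minimum of $\chi_c(X^1)$ is $r_k$. If $w$ has an integral lift, then the infimum is $2$. For $k=2$, the same holds with $X$ restricted to cubical complexes.
\end{theoremalpha}

Our main result gives the whole set of values on manifolds.

\begin{theoremalpha}\label{thm:C}
Let $M$ be a closed connected PL manifold of dimension $d\ge3$, and let $0\ne w\in H^1(M;\ZZ_2)$. As $X$ ranges over the $k$-even structures on $M$ with $w(X)=w$, the set of values of $\chi_c(X^1)$ is
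\[ \begin{cases}
\QQ\cap[r_k,\infty) & \text{if $w$ has no integral lift,}\\
\QQ\cap(2,\infty) & \text{if $w$ has an integral lift.}
\end{cases} \]
Each value is attained by regular CW complexes of arbitrarily large edge-width in which every $2$-cell is a $2k$-gon. For $k=2$, these complexes can be chosen cubical.
\end{theoremalpha}

The case $M=\RR P^d$, $k=2$ answers the question of Kaiser et al. Theorem~\ref{thm:C} also shows that Hutchinson's theorem and Theorem~\ref{thm:DGMVZ} fail in every dimension $d\ge3$, already on the $d$-torus. The hypothesis $d\ge3$ is needed, since graphs on a fixed surface have bounded chromatic number. We do not determine the set of values for surfaces.

The proof of Theorem~\ref{thm:A} is short. It combines the classical description of colorings by tensions \cite{Minty,GTZ} with the vanishing of winding numbers on short faces, which is used in \cite{DGMVZ,NPW} and in another form in \cite{EM}. For $3$-colorings on surfaces, a related homological criterion is given in \cite{BDHL}. Most of our work goes into Theorem~\ref{thm:C}. We start from the standard cubical subdivision of a triangulation and insert a layer of cubes along a hypersurface, a familiar operation (see \cite{Funar}). We then rebuild tubes around prescribed paths so that each path is replaced by one edge, while keeping a circular coloring. This differs from the construction for $\RR P^3$ in \cite{KLNNO}, which relies on a three-dimensional meshing theorem of Erickson.

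\subsection*{Organization of the paper}
Section~\ref{sec:prelim} collects background material. Theorem~\ref{thm:A} is proved in Section~\ref{sec:A}. Section~\ref{sec:label} introduces the labelings with which we construct colorings, and Section~\ref{sec:main} proves Theorems~\ref{thm:B} and~\ref{thm:C}. Section~\ref{sec:app} gives the consequences for ordinary chromatic numbers.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}\label{sub:graphs}

Graphs are simple. For $r\ge2$, a \emph{circular $r$-coloring} of $G$ is a map $c\colon V(G)\to\RR/\ZZ$ that sends adjacent vertices to points at distance at least $1/r$. If $G$ has an edge, $\chi_c(G)$ is the infimum of the numbers $r$ for which such a map exists. For finite $G$ the infimum is attained and rational, $\lceil\chi_c(G)\rceil=\chi(G)$, and $\chi_c(G)=2$ only if $G$ is bipartite \cite{Vince,ZhuSurvey}.

\begin{theorem}[Zhu \cite{Zhu}]\label{thm:Zhu}
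For every rational $r>2$ there are finite graphs of arbitrarily large girth with circular chromatic number $r$.
\end{theorem}

Whenever $r$ is given, we write $\lambda=1-2/r\in[0,1)$. Note that $r\ge r_k$ if and only if $\lambda\ge1/k$.

Let $c$ be a circular $r$-coloring. For an oriented edge $uv$, there is a unique number $\psi_c(uv)\in[-\lambda,\lambda]$ with
\[ \psi_c(uv)\equiv 2c(v)-2c(u)-1\pmod 2. \]
By uniqueness, $\psi_c(vu)=-\psi_c(uv)$, so $\psi_c$ is a real $1$-cochain. Summing along a closed walk $\gamma$ gives
\begin{equation}\label{eq:parity}
\psi_c(\gamma)\in\ZZ,\qquad \psi_c(\gamma)\equiv|\gamma|\pmod2.
\end{equation}

\subsection{Basic facts from topology}

We refer to \cite{Hatcher} for algebraic topology and to \cite{RS} for PL topology. We identify $H^1(X;A)$ with $\operatorname{Hom}(H_1(X;\ZZ),A)$. In a connected CW complex, each element of $H_1(X;\ZZ)$ is represented by a closed walk.

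\begin{lemma}\label{lem:torsion}
Let $X$ be a finite $k$-even complex. Then $w(X)$ has an integral lift if and only if no odd closed walk is torsion in $H_1(X;\ZZ)$.
\end{lemma}
\begin{proof}
A homomorphism from a finitely generated abelian group to $\ZZ_2$ lifts to $\ZZ$ exactly when it vanishes on the torsion subgroup.
\end{proof}

A \emph{cubical complex} is a regular CW complex in which each closed cell, with its faces, is isomorphic to a cube, and any two closed cells meet in a common face or not at all. The last condition is omitted in \cite{EM}. Our lower bounds do not use it and our examples satisfy it, so the results hold under either convention.

A subcomplex of a simplicial complex $T$ is \emph{full} if it contains every simplex of $T$ whose vertices it contains. For a set $W$ of vertices of $T$, the union of their open stars deformation retracts onto the full subcomplex spanned by $W$.

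In a combinatorial triangulation of a closed PL manifold, all links are PL spheres. Removing the open star of a vertex from a combinatorial sphere leaves a PL ball. A homeomorphism between the boundaries of two balls extends to the balls by coning, and the same holds in the PL category.

\subsection{Graphs in triangulated manifolds}

The proof of the next lemma is an edge contraction under the link condition of \cite{DEGN,Nevo}.

\begin{lemma}\label{lem:embed}
Let $M$ be a closed PL manifold of dimension $d\ge3$, let $H$ be a finite graph, and let $j\colon H\to M$ be continuous. Then some combinatorial triangulation of $M$ contains $H$, without subdivision, as a full subcomplex whose inclusion is homotopic to $j$.
\end{lemma}
\begin{proof}
By general position, $j$ is homotopic to a PL embedding. Choose a combinatorial triangulation $T$ in which the image is a subcomplex $J$. Then $J$ is a subdivision of $H$.

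Replace $T$ by its derived subdivision relative to $J$. The simplices are now the sets $\sigma\cup\{b(\tau_1),\dots,b(\tau_m)\}$, where $\sigma\in J\cup\{\emptyset\}$, the $\tau_i$ are old simplices outside $J$ with barycenters $b(\tau_i)$, and $\sigma\subsetneq\tau_1\subsetneq\dots\subsetneq\tau_m$. In particular $J$ is full. If $J=H$, we are done.

Otherwise let $a$ be a subdividing vertex of $J$, with neighbors $u$ and $v$ in $J$. Since $H$ is simple, $uv\notin J$. We claim that
\begin{equation}\label{eq:link}
\lk(u)\cap\lk(a)=\lk(ua).
\end{equation}
Let $\sigma\cup\{b(\tau_1),\dots,b(\tau_m)\}$ be a nonempty simplex in the left side. As $u$ and $a$ have no common neighbor in $J$, we have $\sigma=\emptyset$. Moreover $\tau_1$ contains both $u$ and $a$. So the simplex lies in $\lk(ua)$. The other inclusion is clear.

Let $B$ consist of the simplices of $\lk(a)$ that do not contain $u$. It is a PL $(d-1)$-ball, so the cone $u*B$ is a PL $d$-ball with boundary $\lk(a)$. By \eqref{eq:link}, each simplex of $u*B$ that already belongs to $T$ lies in $\lk(a)$. Hence replacing the star of $a$ by $u*B$ gives another combinatorial triangulation of $M$. It contains the edge $uv$, which lies in the replaced ball and is therefore homotopic to the path $uav$ relative to its ends. The rest of $J$ is unchanged. We have removed one subdividing vertex, and the lemma follows by induction.
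\end{proof}

\section{The exact formula}\label{sec:A}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\lambda<1/k$. Suppose that $c$ is a circular $r$-coloring. If $\gamma$ is the attaching walk of a $2$-cell, then $\psi_c(\gamma)$ is an even integer by \eqref{eq:parity}, and $|\psi_c(\gamma)|\le2k\lambda<2$. Hence $\psi_c(\gamma)=0$, and $\psi_c$ is a cocycle. By \eqref{eq:parity} it defines an odd class, whose norm is at most $\lambda$.

Conversely, let $\alpha$ be odd with $\|\alpha\|\le\lambda$, and represent it by a cocycle $a$. Fix a vertex $o$, and put
\[ h(v)=\inf\{\lambda|\beta|-a(\beta) : \beta\text{ is a walk from $o$ to $v$}\}. \]
This is finite: for a fixed walk $\beta'$ from $v$ to $o$, we have $\lambda|\beta|-a(\beta)\ge a(\beta')-\lambda|\beta'|$. For every oriented edge $uv$ we have $h(v)\le h(u)+\lambda-a(uv)$. So the cocycle
\[ \psi(uv)=a(uv)+h(v)-h(u) \]
is at most $\lambda$ on both orientations of each edge, and therefore $|\psi|\le\lambda$.

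Set $c(v)=(\psi(\beta)+|\beta|)/2 \bmod 1$, where $\beta$ is any walk from $o$ to $v$. This does not depend on $\beta$, because $\psi$ represents the odd class $\alpha$. For an edge $uv$, the difference $c(v)-c(u)$ is represented by $(1+\psi(uv))/2\in[1/r,1-1/r]$. Thus $c$ is a circular $r$-coloring.

The formula follows by taking infima, since $\lambda\mapsto2/(1-\lambda)$ is an increasing homeomorphism from $[0,1/k]$ onto $[2,r_k]$.
\end{proof}

In particular, the multiple of the odd walk in Theorem~\ref{thm:EM} need not vanish in homology. It is enough that it has a short representative.

\begin{corollary}
Let $X$ be $k$-even, let $\gamma$ be an odd closed walk, and let $m\ge1$. If $m[\gamma]$ is a sum of classes of closed walks of total length at most $mk$, then $\chi_c(X^1)\ge r_k$.
\end{corollary}
\begin{proof}
Every odd class $\alpha$ satisfies $m\le|\alpha(m[\gamma])|\le mk\|\alpha\|$. Hence $\nu(X)\ge1/k$.
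\end{proof}

\begin{remark}
Suppose that $X$ is finite, $H^1(X;\ZZ)=\ZZ\alpha_0$, and $w(X)$ is nonzero and has an integral lift. The odd classes are then the odd multiples of $\alpha_0$. Hence $\nu(X)$ is the maximum of $|\alpha_0(C)|/|C|$ over the cycles $C$ of $X^1$. On the Klein bottle, for instance, $|\alpha_0(C)|$ is $1$ for one-sided cycles, $2$ for non-contractible separating cycles, and $0$ for all others. With $k=2$ and $r=3$ we recover the criterion of Kr\'al' and Thomas \cite{KT}: such a quadrangulation is $3$-colorable exactly when it has no non-contractible separating $4$-cycle.
\end{remark}

\section{Antipodal labelings}\label{sec:label}

From now on $r>2$, so $0<\lambda<1$. Let $\Sigma=\RR/2\ZZ$. A \emph{$\lambda$-labeling} of a graph is a map $f$ from its vertices to $\Sigma$ that sends adjacent vertices to points at distance at most $\lambda$. Adjacent vertices may receive the same label.

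\subsection{Double covers}

Let $K$ be a compact connected polyhedron and let $0\ne w\in H^1(K;\ZZ_2)$. A tilde denotes the lift to the connected double cover determined by $w$, and $v\mapsto\bar v$ is the deck transformation. A map $f$ to $\Sigma$ is \emph{antipodal} if $f(\bar v)=f(v)+1$. Proper $2$-colorings are regarded as maps to $\{0,1\}\subset\Sigma$.

\begin{lemma}\label{lem:descend}
Let $X$ be a CW structure on $K$ whose $1$-skeleton is a simple graph. Suppose that $\tX^1$ has an antipodal proper $2$-coloring $\eps$ and an antipodal $\lambda$-labeling $f$. Then $|\gamma|\equiv w(\gamma)\pmod 2$ for every closed walk $\gamma$ in $X^1$, and $X^1$ has a circular $r$-coloring.
\end{lemma}
\begin{proof}
A lift of $\gamma$ that starts at $v$ ends at $v$ if $w(\gamma)=0$, and at $\bar v$ otherwise. Comparing the values of $\eps$ gives the first assertion. The map $c=(f+\eps)/2$ to $\RR/\ZZ$ satisfies $c(\bar v)=c(v)$, so it descends to $X^1$. Along an edge it changes by a number in $[(1-\lambda)/2,(1+\lambda)/2]=[1/r,1-1/r]$.
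\end{proof}

\subsection{Filling a labeled cycle}

For a $\lambda$-labeling $f$, the \emph{displacement} of an oriented edge $xy$ is the number in $[-\lambda,\lambda]$ that represents $f(y)-f(x)$. The displacements around an oriented cycle add up to an even integer. Half of this integer is the \emph{degree} of $f$ on the cycle.

\begin{lemma}\label{lem:disc}
Let $f$ be a $\lambda$-labeling of an even cycle $C$, and let $g\ge1$ be an integer. Assume that $\lambda\ge1/k$ or that $f$ has degree $0$. Then there is a regular CW structure $Q$ on a disc, with boundary $C$, such that:
\begin{enumerate}[(1)]
\item every $2$-cell is a $2k$-gon, and $Q^1$ is a simple bipartite graph;
\item $f$ extends to a $\lambda$-labeling of $Q^1$;
\item some subcomplex of $Q$ contains all walks of length at most $g$ that meet $C$, and has a deformation retraction onto $C$ that sends each edge to an edge or a vertex;
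\item if $k=2$, then $Q$ is cubical, and each closed cell meets $C$ in one closed cell or not at all.
\end{enumerate}
\end{lemma}
\begin{proof}
We fill the disc from the outside. Let $D$ be the cycle that bounds the unfilled part; initially $D=C$. We use three operations, each of which creates only $2k$-gons.
\begin{itemize}
\item \emph{Collar.} Draw a copy $D'$ of $D$ inside $D$, and join each vertex $x$ to its copy $x'$ by a path of length $k-1$. Give the inner vertices of this path the label $f(x)$. On $D'$ we may use any $\lambda$-labeling for which each $f(x')$ is within $\lambda$ of $f(x)$.
\item \emph{Ear.} Attach a $2k$-gon along one edge of $D$. This replaces the edge by a new path of length $2k-1$.
\item \emph{Cap.} If $f$ is constant on $D$, join a central vertex to every second vertex of $D$ by paths of length $k-1$. Give all new vertices the same label as $D$.
\end{itemize}

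Begin with $g$ collars in which $f(x')=f(x)$. Their union, with the radial projection, gives (3). Next add an ear whose displacements are $0,\dots,0,\delta$, where $\delta$ is the displacement of the replaced edge. Now $|D|\ge6$.

Suppose that the degree on $D$ is not $0$, so that $\lambda\ge1/k$. Replace an edge, of displacement $\delta$ say, by an ear with displacements $1/k,-1/k,0,\dots,0,\delta$. This preserves the degree. Then replace the new edge of displacement $\pm1/k$ by an ear whose $2k-1$ edges all have displacement $\mp1/k$. This changes the degree by $\mp1$, and we may choose either sign. By repeating these two steps we reach degree $0$.

Now $f|_D$ lifts to a real function $\hat f$ that changes by at most $\lambda$ along each edge. Choose an integer $m\ge1$ with $m\lambda\ge\max|\hat f|$. Add $m$ collars, using the labels $(1-i/m)\hat f$ on the $i$th new cycle, and finish with a cap. This gives (1) and (2), since a plane graph with even faces is bipartite.

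Let $k=2$. Each square of a collar or an ear meets the part built before that operation in one edge. Two squares of one collar meet in a radial edge or not at all. So these operations preserve the condition on intersections of cells. Just before the cap, each cell meets $D$ in at most one edge, and $|D|\ge6$. Hence the cap preserves the condition too. Finally, only cells of the first collar meet $C$, which gives (4).
\end{proof}

\section{Proofs of the realization theorems}\label{sec:main}

\subsection{Admissible pairs}

Fix $K$, $w\ne0$, $k$ and $r>2$ as in Section~\ref{sec:label}.

\begin{definition}
Let $T$ be a triangulation of $K$, and let $H$ be a graph, possibly empty, that is a full subcomplex of $T$. The pair $(T,H)$ is \emph{admissible} if $H$ has a circular $r$-coloring $c$, if $w(\gamma)\equiv|\gamma|\pmod 2$ for all closed walks $\gamma$ in $H$, and if one of the following holds:
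\begin{enumerate}[(a)]
\item $r\ge r_k$;
\item $w$ has an integral lift $\alpha$ with $\alpha(\gamma)=\psi_c(\gamma)$ for all closed walks $\gamma$ in $H$.
\end{enumerate}
\end{definition}

Theorems~\ref{thm:B} and~\ref{thm:C} will follow from the next statement, whose proof occupies the remaining subsections.

\begin{theorem}\label{thm:key}
Let $(T,H)$ be admissible, let $g\ge1$ be an integer, and assume that $H$ has no cycle of length at most $2g$.
\begin{enumerate}[(1)]
\item There is a regular CW structure $X$ on $K$ in which all $2$-cells are $2k$-gons, such that $w(X)=w$ and the edge-width exceeds $g$. The graph $X^1$ is simple, contains $H$, and has a circular $r$-coloring.
\item Let $k=2$. If $H$ is empty, or if $T$ is a combinatorial triangulation of a closed manifold of dimension at least $3$, then $X$ can be chosen cubical.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:adm}
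Let $K=M$ be a closed connected PL manifold of dimension at least $3$. Assume that $r\ge r_k$ or that $w$ has an integral lift. Then every finite graph $H$ with a circular $r$-coloring belongs to an admissible pair $(T,H)$ in which $T$ is combinatorial.
\end{lemma}
\begin{proof}
If $r\ge r_k$, choose a loop $\ell\colon S^1\to M$ with $w(\ell)=1$. Otherwise take an integral lift $\alpha$ of $w$. Its image is $m\ZZ$ with $m$ odd, because $w\ne0$. Replace $\alpha$ by the lift $\alpha/m$, and choose $\ell$ with $\alpha(\ell)=1$.

Let $c$ be the coloring of $H$. By \eqref{eq:parity}, $\psi_c$ defines a class in $H^1(H;\ZZ)$. So there is a map $\varphi\colon H\to S^1$ that has degree $\psi_c(\gamma)$ on each closed walk $\gamma$. Apply Lemma~\ref{lem:embed} to $\ell\circ\varphi$. In the resulting copy of $H$ we have $w(\gamma)\equiv\psi_c(\gamma)\equiv|\gamma|$, and in the second case also $\alpha(\gamma)=\psi_c(\gamma)$.
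\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}, assuming Theorem~\ref{thm:key}]
If $w$ has no integral lift, Theorem~\ref{thm:A} gives $\chi_c(X^1)\ge r_k$. For the upper bounds, apply Theorem~\ref{thm:key} with $H$ empty. We take $r=r_k$ if $w$ has no integral lift, and any $r>2$ if it has one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}, assuming Theorem~\ref{thm:key}]
The graph $X^1$ is finite and non-bipartite, so $\chi_c(X^1)$ is a rational number greater than $2$. If $w$ has no integral lift, it is at least $r_k$ by Theorem~\ref{thm:A}.

Conversely, let $r$ belong to the stated set, and let $g\ge1$. Theorem~\ref{thm:Zhu} provides a finite graph $H$ of girth greater than $2g$ with $\chi_c(H)=r$. Lemma~\ref{lem:adm} and Theorem~\ref{thm:key} give a complex $X$ of the required type with $r=\chi_c(H)\le\chi_c(X^1)\le r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}(1)}

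We first choose two antipodal maps $\eps_0$ and $\theta$ on $V(\tT)$, which are used in both parts of the proof.

By admissibility, closed walks in $\tH$ are even, and walks in $\tH$ from a vertex $v$ to $\bar v$ are odd. Hence $\tH$ has an antipodal proper $2$-coloring. Extend it arbitrarily to an antipodal map $\eps_0\colon V(\tT)\to\{0,1\}$.

In case (a), put $\theta=2c+\eps_0$ on $V(\tH)$, and extend it arbitrarily to an antipodal map $V(\tT)\to\Sigma$.

In case (b), represent $\alpha$ by a real simplicial cocycle $\psi$ on $T$. Adding a coboundary, we may assume that $\psi|_H=\psi_c$. Sum $\psi$ along walks from a base vertex of $\tT$ and reduce modulo $2$. Since $\alpha$ lifts $w$, this gives a well-defined antipodal map $\theta\colon V(\tT)\to\Sigma$. Since $\psi$ is a cocycle, $\theta$ extends to an antipodal map $F\colon|\tT|\to\Sigma$ which, on each simplex, lifts to an affine real function with increments $\psi$ along the edges.

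In both cases, $\theta$ restricts to a $\lambda$-labeling of $\tH$.

Now take a large integer $n>g$. Subdivide each edge of $T$ outside $H$ into $n$ or $n+1$ equal edges, choosing the parity so that $\eps_0$ extends to a proper $2$-coloring $\eps$ of the lifted graph. The two lifts of an edge require the same parity, and $\eps$ is antipodal. Extend $\theta$ antipodally to the new vertices: in case (a) by equal steps along a shortest arc, and in case (b) by $F$. For large $n$ this gives a $\lambda$-labeling $f$.

Choose one lift of each triangle of $T$. Its boundary is an even cycle. In case (a) we have $\lambda\ge1/k$, and in case (b) the degree of $f$ on this cycle is $0$. Subdivide the triangle by Lemma~\ref{lem:disc}, extend $\eps$ and $f$ over it, and transfer the result antipodally to the other lift. Keep the simplices of dimension at least $3$ as cells. We obtain a regular CW structure $X$ on $K$ that contains $H$. By Lemma~\ref{lem:descend}, $w(X)=w$ and $X^1$ has a circular $r$-coloring.

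Let $\gamma$ be a closed walk of length at most $g$. If it misses $T^1$, it lies in one triangle and is null-homotopic. Otherwise, by Lemma~\ref{lem:disc}(3), it is homotopic to a closed walk of length at most $g$ in the subdivided graph $T^1$. That graph has girth greater than $g$, so $\gamma$ is again null-homotopic. \qed

\subsection{A cubical subdivision}

For the rest of this section let $k=2$. Put $V=V(\tT)$ and $V_i=\eps_0^{-1}(i)$, and take a large integer $n\ge g+3$. For $x\in[0,n]^V$, let $m_i(x)=\max_{v\in V_i}x_v$. Define $\tY$ to be the set of $(x,t)\in[0,n]^V\times[0,1]$ such that
\[ \supp x\in\tT,\qquad m_0(x)=n\ \text{ if } t<1,\qquad m_1(x)=n\ \text{ if } t>0. \]
This is a subcomplex of the unit cubical lattice. It carries the involution $(x,t)\mapsto(\bar x,1-t)$, where $\bar x_v=x_{\bar v}$.

\begin{lemma}\label{lem:Y}
The quotient $Y$ of $\tY$ by this involution is a cubical complex that subdivides $T$, and $\tY$ is its double cover determined by $w$.
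\end{lemma}
\begin{proof}
Given $(x,t)\in\tY$, multiply the coordinates of $x$ in $V_0$ by $2-t$ and those in $V_1$ by $1+t$. Normalize the result to have sum $1$. This gives a point $z\in|\tT|$ with the same support as $x$, and the map $(x,t)\mapsto z$ is continuous and equivariant.

The possible triples $(m_0(x),m_1(x),t)$ form an arc with three segments: $(n,s,0)$, then $(n,n,t)$, then $(s,n,1)$. Along them the ratio $m_1(z)/m_0(z)$ increases strictly through $[0,1/2]$, $[1/2,2]$ and $[2,\infty]$, respectively. So each $z\in|\tT|$ determines a unique triple, and then a unique $x$ by rescaling its two parts. Hence the map is a homeomorphism.

Each cube lies in a simplex of $\tT$, and each simplex is a union of cubes. Two intersecting simplices of $T$ have lifts whose union maps injectively to $T$. Therefore two cubes of $Y$ meet as two lattice cubes do, in a common face or not at all.
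\end{proof}

For a vertex $v$ of $T$, we also write $x_v$ for the function on $Y$ obtained by adding the coordinates of the two lifts of $v$. It is positive exactly on the open star of $v$ in $T$, and it varies by at most $1$ on each cube. At every point of $Y$, some $x_v$ equals $n$.

The function $\eps(x,t)=t+\sum_{v\in V}x_v \bmod 2$ is an antipodal proper $2$-coloring of $\tY^1$. We now define an antipodal $\lambda$-labeling $f$ of $\tY^1$ that agrees with $\theta$ on $V(\tH)$.

\smallskip\noindent\emph{Case (a).} Here $\lambda\ge1/2$. Order the vertices of $T$. For a vertex $(x,t)$ of $\tY$, take the first $v$ in this order with $x_v=n$, and let $s\in\{0,1\}$ be the value of $\eps_0$ on the lift of $v$ in $\supp x$. Define
\[ f_0(x,t)=0,\ \tfrac12,\ 1,\ \tfrac32\quad\text{for}\quad(s,t)=(0,0),\ (0,1),\ (1,1),\ (1,0), \]
respectively. This map is antipodal. An edge changes only one of $x$ and $t$, hence at most one of $s$ and $t$. So $f_0$ is a $\frac12$-labeling.

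For $u\in V(\tH)$, put $\rho_u(x)=\max_{v\ne u}x_v$. On the vertices with $\rho_u<n$ we have $x_u=n$ and $s=t=\eps_0(u)$, so $f_0=\eps_0(u)$ there. These sets of vertices are disjoint for different $u$. Choose antipodally a point $\theta'(u)\in\Sigma$ within $1/2$ of both $\theta(u)$ and $\eps_0(u)$. Put
\[ f=\theta(u)\ \text{ where } \rho_u\le1,\qquad f=\theta'(u)\ \text{ where } \rho_u=2, \]
and $f=f_0$ elsewhere. Since $\rho_u$ changes by at most $1$ along an edge and $n\ge4$, the map $f$ is an antipodal $\lambda$-labeling.

\smallskip\noindent\emph{Case (b).} Put $x'_v=\max\{x_v-1,0\}$ and
\[ f(x,t)=F\bigl(x'/\|x'\|_1\bigr). \]
This map is antipodal. For adjacent vertices, the two arguments of $F$ lie in a common simplex, at $\ell^1$-distance at most $2/(n-1)$. So for large $n$ the affine lift of $F$ changes by at most $\lambda$, and $f$ is a $\lambda$-labeling.

\subsection{Proof of Theorem~\ref{thm:key}(2)}

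In $Y$, each edge of $H$ has been subdivided. We restore these edges in Steps 1--3. If $H$ is empty, we put $X=Y$ and go directly to Step 4. Otherwise $T$ is a combinatorial $d$-manifold.

\smallskip\noindent\emph{Step 1: Tubes.}
Let $e=uv$ be an edge of $H$. Choose a lift of $e$ to $\tT$, and denote it and its ends by the same letters. The points of $\tY$ supported in $e$ form a path $P_e$ from $u$ to $v$, of length $2n+1$. Put
\[ L_e=\{y\in[0,1]^V : \supp y\in\lk(e)\cup\{\emptyset\}\}. \]
This cubical complex is the cone from $0$ over $\partial L_e=\{y\in L_e:\max y=1\}$, and $\partial L_e$ is homeomorphic to the $(d-2)$-sphere $\lk(e)$. Hence
\[ N_e=\{(x+y,t):(x,t)\in P_e,\ y\in L_e\}\cong P_e\times L_e \]
is a subcomplex of $\tY$ and a $d$-ball. It lies in the closed star of $e$, which maps injectively to $T$, so we also regard $N_e$ as a subcomplex of $Y$. We call it a \emph{tube}, with \emph{ends} $u\times L_e$ and $v\times L_e$. By invariance of domain its interior is open in $Y$. Thus a cube not contained in $N_e$ meets it only in $\partial N_e$.

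Since $H$ is full, the link of $e$ contains no vertex of $H$. So on $N_e$, the function $x_b$ vanishes for every vertex $b\ne u,v$ of $H$, while $x_u=n$ or $x_v=n$. Also, $x_v$ vanishes on $N_e$ only on the end $u\times L_e$. It follows that tubes of disjoint edges are disjoint, and that tubes of two edges with a common vertex $u$ meet only within their ends at $u$.

On $N_e=P_e\times L_e$, the labeling $f$ does not depend on $y$. In case (b) this holds because $(x+y)'=x'$. In case (a), $s$ depends only on the coordinates that equal $n$, and the modification near $u$ depends only on $\max\{\rho_u,1\}=\max\{x_v,1\}$; the same applies near $v$.

\smallskip\noindent\emph{Step 2: Replacing the tubes.}
Join the ends of $P_e$ by a new edge, again called $e$. This gives an even cycle $C$, on which $f$ is a $\lambda$-labeling because $f(u)=\theta(u)$ and $f(v)=\theta(v)$. In case (b) its degree is $0$, since the displacements along $P_e$ add up to $\psi(uv)$, which is also the displacement of $e$. In case (a) we have $\lambda\ge1/2$. Let $Q$ be the disc given by Lemma~\ref{lem:disc}, and put
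\[ N'_e=(e\times L_e)\cup(Q\times\partial L_e)\subset Q\times L_e. \]

We claim that $N'_e$ is a $d$-ball with the same boundary as $N_e$. Identify $L_e$ with the unit ball of $\RR^{d-1}$. Identify $Q$ with the triangle $\{(a,p):1\le p\le2-|a|\}$, so that $e$ is the side $p=1$ and $P_e$ is the union of the other two sides. The map $((a,p),y)\mapsto(a,py)$ is then a homeomorphism from $N'_e$ onto the convex body
\[ \{(a,z)\in\RR\times\RR^{d-1}: |a|\le1,\ |z|\le2-|a|\}. \]
The boundary of this body corresponds to $(\{u,v\}\times L_e)\cup(P_e\times\partial L_e)=\partial N_e$, as claimed.

Let $X$ be obtained from $Y$ by replacing every $N_e$ with $N'_e$. There is a homeomorphism $X\to Y$ that maps each $N'_e$ onto $N_e$ and is the identity elsewhere. We use it to regard $X$ as a regular CW structure on $K$. All cells of $X$ are cubes, and the edges $e\times\{0\}$ restore the graph $H$ in $X^1$.

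Extend $\eps$ from $P_e$ to the bipartite graph $Q^1$. On the chosen lift of $N'_e$, define
\[ f(q,y)=f(q),\qquad \eps(q,y)=\eps(q)+\textstyle\sum_b y_b \bmod 2, \]
and extend these antipodally to the other lift. By Step 1, they agree with the previous values on $\partial N_e$. So $\tX^1$ has an antipodal $\lambda$-labeling and an antipodal proper $2$-coloring.

\smallskip\noindent\emph{Step 3: Intersections of cubes.}
Call a cube of $X$ \emph{old} if it is a cube of $Y$, and \emph{new} otherwise. Two old cubes meet in a common face or not at all. The same holds for two cubes of one $N'_e$, since it holds in $Q\times L_e$.

It remains to consider a new cube $A=q\times\kappa$ of $N'_e$ and a cube $B$ not contained in $N'_e$. Then $A\cap B\subset\partial N_e$. By Lemma~\ref{lem:disc}(4), the set $A\cap\partial N_e$ is empty, or one old cube, or the union of $u\times\kappa$ and $v\times\kappa$.

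If $B$ is old, it cannot meet both ends of $N_e$, because $x_v$ equals $0$ on one and $n$ on the other. So $A\cap B$ is empty or an intersection of two old cubes. If $B$ is a new cube of another tube, then by Step 1 the set $A\cap B$ is empty or lies in the ends of the two tubes at their common vertex. Each of $A$ and $B$ meets the relevant end in at most one old cube, and the same conclusion follows. Hence $X$ is a cubical complex, and in particular $X^1$ is simple.

\smallskip\noindent\emph{Step 4: Conclusion.}
By Lemma~\ref{lem:descend}, $w(X)=w$ and $X^1$ has a circular $r$-coloring. It remains to bound the edge-width. Let $\gamma$ be a closed walk of length at most $g$.

Suppose first that $\gamma$ misses all tubes. Choose $v$ with $x_v=n$ at its first vertex. Then $x_v>0$ along $\gamma$, so $\gamma$ lies in the open star of $v$ and is null-homotopic.

Suppose next that $\gamma$ meets a tube. For each vertex $b$ of $T$ outside $H$, assign to a new vertex $(q,y)$ the value $x_b=y_b$, understood to be $0$ if $b\notin\lk(e)$. The resulting function on $V(X^1)$ changes by at most $1$ along each edge, and is at most $1$ on the tubes. So $x_b\le g+1<n$ at all vertices of $\gamma$.

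Consequently each old edge of $\gamma$ has an endpoint with $x_u=n$ for some $u\in V(H)$, and lies in the open star of $u$. Each new edge lies in a tube, which is covered by the open stars of two vertices of $H$. Thus $\gamma$ lies in the union of the open stars of at most $2g$ vertices of $H$. This union deformation retracts onto the subgraph of $H$ that they induce, which is a forest. Hence $\gamma$ is null-homotopic. \qed

\section{Application to chromatic numbers of quadrangulations}\label{sec:app}

We finish by specializing to $k=2$ and to integer values of $r$. Let $b_1$ denote the first Betti number.

\begin{corollary}\label{cor:three}
A compact connected polyhedron $K$ has a $3$-chromatic quadrangulation if and only if $b_1(K)>0$.
\end{corollary}
\begin{proof}
If $b_1(K)=0$, then $H^1(K;\ZZ)=0$, so a non-bipartite quadrangulation has no odd class and satisfies $\chi_c\ge4$. If $b_1(K)>0$, reduce a surjection $H_1(K;\ZZ)\to\ZZ$ modulo $2$ to obtain a class $w\ne0$. Theorem~\ref{thm:B} then gives a non-bipartite quadrangulation with $\chi_c<3$.
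\end{proof}

The necessity of the condition $b_1(K)>0$ is due to \cite{EM}. For manifolds we can list all chromatic numbers.

\begin{corollary}
Let $M$ be a closed connected PL manifold of dimension at least $3$. The set of chromatic numbers of its quadrangulations is
\[ \begin{cases}
\{2\} & \text{if } H^1(M;\ZZ_2)=0,\\
\{2\}\cup\{4,5,6,\dots\} & \text{if } H^1(M;\ZZ_2)\ne0\text{ and } b_1(M)=0,\\
\{2,3,4,\dots\} & \text{if } b_1(M)>0.
\end{cases} \]
\end{corollary}
\begin{proof}
The standard cubical subdivision $\{x\in[0,1]^{V(T)}:\supp x\in T,\ \max x=1\}$ of a triangulation $T$ is bipartite, so the value $2$ always occurs. If $H^1(M;\ZZ_2)=0$, every parity class vanishes and no other value occurs. Otherwise Theorem~\ref{thm:C} gives every integer $t\ge4$, and Corollary~\ref{cor:three} decides the value $3$.
\end{proof}

Finally, we state the answer to \cite[Problem~1.6]{KLNNO}.

\begin{corollary}
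Let $d\ge3$ and $t\ge4$ be integers. Then $\RR P^d$ has a $t$-chromatic quadrangulation that contains $K_t$. It also has $t$-chromatic quadrangulations of arbitrarily large edge-width.
\end{corollary}
\begin{proof}
Let $w$ generate $H^1(\RR P^d;\ZZ_2)$. For the first assertion, apply Lemma~\ref{lem:adm} and Theorem~\ref{thm:key}(2) with $H=K_t$, $r=t$ and $g=1$. The second follows from Theorem~\ref{thm:C}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHNNO} D.~Archdeacon, J.~Hutchinson, A.~Nakamoto, S.~Negami and K.~Ota, Chromatic numbers of quadrangulations on closed surfaces, J. Graph Theory 37 (2001), 100--114.

\bibitem{BDHL} C.~Bang, Z.~Dvo\v{r}\'ak, E.~Heath and B.~Lidick\'y, Embedded graph 3-coloring and flows, preprint, 2023.

\bibitem{DGMVZ} M.~DeVos, L.~Goddyn, B.~Mohar, D.~Vertigan and X.~Zhu, Coloring-flow duality of embedded graphs, Trans. Amer. Math. Soc. 357 (2005), 3993--4016.

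\bibitem{DEGN} T.~K.~Dey, H.~Edelsbrunner, S.~Guha and D.~V.~Nekhayev, Topology preserving edge contraction, Publ. Inst. Math. (Beograd) 66 (1999), 23--45.

\bibitem{EM} K.~Enami and T.~Matsushita, Higher-dimensional generalization of Youngs' theorem and circular colorings, J. Combin. Theory Ser. B 180 (2026), 62--83; arXiv:2505.23562.

\bibitem{EM2} K.~Enami and T.~Matsushita, Cayley graphs of abelian groups, circular colorings and discrete fundamental groups, arXiv:2610.21940.

\bibitem{Funar} L.~Funar, Cubulations, immersions, mappability and a problem of Habegger, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 681--700.

\bibitem{GTZ} L.~Goddyn, M.~Tarsi and C.-Q.~Zhang, On $(k,d)$-colorings and fractional nowhere-zero flows, J. Graph Theory 28 (1998), 155--161.

\bibitem{HNO} M.~Hachimori, A.~Nakamoto and K.~Ozeki, Coloring zonotopal quadrangulations of the projective space, European J. Combin. 125 (2025), 104089.

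\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{Hut} J.~P.~Hutchinson, Three-coloring graphs embedded on surfaces with all faces even-sided, J. Combin. Theory Ser. B 65 (1995), 139--155.

\bibitem{KLNNO} T.~Kaiser, O.-H.~S.~Lo, A.~Nakamoto, Y.~Nozaki and K.~Ozeki, Colouring normal quadrangulations of projective spaces, arXiv:2503.23057.

\bibitem{KS} T.~Kaiser and M.~Stehl\'{\i}k, Colouring quadrangulations of projective spaces, J. Combin. Theory Ser. B 113 (2015), 1--17.

\bibitem{KT} D.~Kr\'al' and R.~Thomas, Coloring even-faced graphs in the torus and the Klein bottle, Combinatorica 28 (2008), 325--341.

\bibitem{Minty} G.~J.~Minty, A theorem on $n$-coloring the points of a linear graph, Amer. Math. Monthly 69 (1962), 623--624.

\bibitem{MS} B.~Mohar and P.~D.~Seymour, Coloring locally bipartite graphs on surfaces, J. Combin. Theory Ser. B 84 (2002), 301--310.

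\bibitem{NPW} R.~Naserasr, C.~Pujol and L.~Wang, Winding number and circular coloring, arXiv:2606.25644.

\bibitem{Nevo} E.~Nevo, Higher minors and Van Kampen's obstruction, Math. Scand. 101 (2007), 161--176.

\bibitem{RS} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Vince} A.~Vince, Star chromatic number, J. Graph Theory 12 (1988), 551--559.

\bibitem{Youngs} D.~A.~Youngs, 4-chromatic projective graphs, J. Graph Theory 21 (1996), 219--227.

\bibitem{Zhu} X.~Zhu, Uniquely $H$-colorable graphs with large girth, J. Graph Theory 23 (1996), 33--41.

\bibitem{ZhuSurvey} X.~Zhu, Circular chromatic number: a survey, Discrete Math. 229 (2001), 371--410.

\end{thebibliography}

\end{document}
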